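**Lens space surgeries and the cores of lens spaces**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two properties are established for every hyperbolic knot in $S^3$ or $S^1\times S^2$ with a lens space surgery, with no hypothesis on genus, slope or symmetry. One of the two cores of the lens space can be made to cross the fiber surface coherently. The fiber surface contains an essential arc that is disjoint from its iterates under the monodromy for a time proportional to the genus. As an application, Berge's conjecture in $S^1\times S^2$ is proved for one of Lisca's four infinite families of lens spaces. The conjecture in $S^3$ is not settled here.

## 1. Introduction

A knot admits a *lens space surgery* if some Dehn surgery on it yields a lens space. (We do not count $S^3$ and $S^1\times S^2$ as lens spaces.) Berge [Be] observed that every doubly primitive knot admits one. *Berge's conjecture* asserts the converse for knots in $S^3$. Greene [Gr] and Baker–Buck–Lecuona [BBL] made the same conjecture for knots in $S^1\times S^2$.

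The largest part of Berge's list comes from the *Berge–Gabai knots*. These are the knots in a solid torus on which a non-trivial surgery gives a solid torus. Yamada [Y] presented Types III–VI of this family by L-shaped plane curves. For any such knot, one core of the lens space is visible in the knot exterior. We ask how much of this picture can be recovered from the mere existence of a lens space surgery.

**Notation.** Throughout, $K^*$ is the given knot, $L$ is the lens space obtained from it, and $K\subset L$ is the dual knot. Their common exterior is $M$, and $m\subset\partial M$ is the meridian of $K$. A *core* of $L$ is the core of a Heegaard solid torus. Up to isotopy there are at most two [Bo].

Suppose that $K^*$ is a hyperbolic knot in $S^3$ or $S^1\times S^2$. Then $M$ is fibered (see Section 2). We write $F$ for the fiber, $\varphi$ for the monodromy, and $n=|\partial F\cap m|$. In $S^3$, the number $n$ is the absolute value of the surgery coefficient. In $S^1\times S^2$, it is the winding number of $K^*$.

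**Theorem 1.1.** *Let $K^*$ be a hyperbolic knot in $S^3$ or $S^1\times S^2$ with a lens space surgery. Then there is a simple closed curve $c\subset M$ which is a core of $L$ and meets $F$ in at most $n/2$ points, all of the same sign.*

**Theorem 1.2.** *Under the same hypothesis, there are an essential arc $\beta\subset F$ and an integer $k\ge n/4$ such that*
$$\beta,\ \varphi(\beta),\ \dots,\ \varphi^{k-1}(\beta)$$
*have pairwise disjoint representatives. For a knot of genus $g$ in $S^3$, we have $k\ge g/2$.*

Here isotopies are allowed to move the endpoints of arcs along $\partial F$.

The lens spaces that arise by longitudinal surgery from $S^1\times S^2$ fall into four families, by work of Lisca and Rasmussen (see Lemma 2.1). For one of these families, Theorem 1.1 gives a complete answer.

**Theorem 1.3.** *Suppose that longitudinal surgery on a knot $K^*\subset S^1\times S^2$ yields $L(q^2,dq+1)$ with $\gcd(d,q)=2$. Then $K^*$ is doubly primitive. Unless its exterior is Seifert fibered, $K^*$ is a Berge–Gabai knot in a Heegaard solid torus of $S^1\times S^2$.*

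The same proof covers all knots of winding number $2$, $3$, $4$ or $6$ (Corollary 6.1).

Here is the earlier work that is closest to ours.

- In $S^3$, Greene [Gr] determined the lens spaces and the homology classes of the dual knots. The knots themselves are known when the coefficient is at least $4g-1$ (Baker [Ba]) and when $g\le5$ (Schmalian–Sivek [SS]).
- Li–Moriah–Pinsky [LMP] proved both conjectures for knots of tunnel number one.
- Thompson [T] showed that the monodromy of a knot in $S^3$ with a lens space surgery must be simple in a suitable sense. Theorem 1.2 is a statement of that kind about a number of iterates growing with the genus.
- In $S^1\times S^2$, Greene–Liang–Luecke [GLL] determined the homology classes, extending work of Cebanu. They also report a theorem of Karatzas on knots whose planar Seifert surface has at most four boundary components.

Our method is to intersect $F$ with a Heegaard torus in thin position, as in Gabai [Ga1] and Baker [Ba]. Lemma 3.2 is a counting form of the $x$-face argument of Hayashi–Motegi [HM]. The main step is Lemma 4.3, which finds a core of $L$ inside a Scharlemann face of any length.

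In Section 2 we recall the facts we need on dual knots. In Section 3 we study the intersection of $F$ with a Heegaard torus. In Section 4 we construct the core. Section 5 contains the proofs of the theorems, and Section 6 describes what remains.

## 2. Lens space surgeries and their dual knots

Sections 3 and 4 use only the following condition on a knot $K\subset L$.

> $(\ast)$ The exterior $M$ is irreducible, and $K$ is not isotopic into a Heegaard torus. Moreover $M$ contains a connected, oriented, incompressible surface $F$ with coherently oriented boundary, such that $-\chi(F)<n:=|\partial F\cap m|$.

Let $K^*\subset S^3$ be hyperbolic, of genus $g$, with a lens space surgery of coefficient $p$. Then $p$ is an integer [CGLS], $K^*$ is fibered [Ni], and $2g-1<|p|$ [Gr]. So $(\ast)$ holds with $n=|p|$.

Let $K^*\subset S^1\times S^2$ have a longitudinal lens space surgery. The surgery is automatically longitudinal when $K^*$ is hyperbolic [GLL, Theorem 1.1]. Then $M$ is irreducible, and $K^*$ is a spherical braid on $q$ strands, where $|\pi_1(L)|=q^2$. This is due to Cebanu and Ni–Vafaee; see [GLL, Section 6]. The fiber $F$ is a sphere with $q$ holes, so $n=q$ and $-\chi(F)=q-2$. Hence $(\ast)$ holds unless $M$ is Seifert fibered.

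The homology class of $K$ is known. Let $\mu\in H_1(L)$ be the class of a suitable core.

**Lemma 2.1** (Greene–Liang–Luecke [GLL]). *If $K\subset L$ has a longitudinal surgery to $S^1\times S^2$, then up to diffeomorphism $L=L(q^2,h)$ and $\pm[K]=\kappa\mu$, where for some integers $q,d$ one of the following holds:*

1. *$h=dq+1$, $\gcd(d,q)=1$, and $\kappa\in\{q,dq\}$.*
2. *$h=dq+1$, $\gcd(d,q)=2$, and $\kappa=q$.*
3. *$h=d(q-1)$, $d\mid 2q+1$, and $\kappa\in\{q,dq\}$.*
4. *$h=d(q-1)$, $d$ is odd, $d\mid q-1$, and $\kappa\in\{q,dq,2q\}$. The value $2q$ occurs only if $q=1-2d$.*

A lens space may appear in more than one family. The next lemma takes this into account.

**Lemma 2.2.** *Under the hypothesis of Theorem 1.3, each core $c$ of $L$ satisfies $\mathrm{lk}(K,c)\equiv\pm1/q\pmod 1$.*

*Proof.* Take any description $L\cong L(q'^2,h')$, $\pm[K]=\kappa\mu$ from Lemma 2.1, with parameters $(q',d')$. Then $|q'|=|q|$ is even, and
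$$h'\equiv\pm(1\pm dq)\pmod{q^2}.$$
In particular $h'\equiv\pm1\pmod q$. We claim that $\kappa\equiv\pm q\pmod{q^2}$.

- In family (2) there is nothing to prove.
- In family (1), the congruence $h'\equiv1\pm dq$ would give $d'\equiv\pm d\pmod q$, which is impossible by parity. The other sign forces $|q|=2$, and then $\kappa\equiv2\pmod 4$.
- In families (3) and (4) we have $d'\equiv-h'\equiv\pm1\pmod q$. The value $\kappa=2q'$ is excluded because $q'$ is even.

This proves the claim. The classes of the two cores differ by a factor $\pm h'^{\pm1}\equiv\pm1\pmod q$. So $[K]$ is $\pm q$ times the class of either core. The two cores have linking number $\pm1/q^2$, and the lemma follows. $\square$

## 3. Heegaard tori and Scharlemann faces

Assume $(\ast)$, and orient $K$ so that $\partial F$ runs along it positively. We use the following standard consequence of thin position.

**Lemma 3.1** (Gabai [Ga1, Lemma 4.4]; see [RS] and [Ba] for Heegaard surfaces and lens spaces). *There is a Heegaard torus $T$, transverse to $K$ and to $F$, with the following properties. It meets $K$ in $t\ge2$ points, each boundary circle of $T\cap M$ meets $\partial F$ in $n$ points, and every arc of $F\cap T$ is essential in $F$.*

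Fix such a torus $T$. We call the points of $K\cap T$ *vertices*, and label them by $\mathbf Z/t$ in order along $K$. We call the arcs of $F\cap T$ *edges*. There are $nt/2$ of them.

Since $\partial F$ is coherently oriented, each edge joins two vertices at which $K$ crosses $T$ with opposite signs. Thus the edges form a bipartite graph $G_T\subset T$, and every vertex has valence $n$.

A *face* is a component of $F$ cut along the edges. Circles of $F\cap T$ are ignored in this definition. The boundary of a face alternates between edges and arcs of $\partial F$, which we call *corners*. Each corner runs along a component of $K-T$ in the positive direction.

A *Scharlemann face* is a disk face all of whose corners run along the same component of $K-T$. It has at least two corners, because the edges are essential in $F$.

**Lemma 3.2.** *There are at least $n+\chi(F)$ Scharlemann faces. In particular, there is at least one.*

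*Proof.* Traverse the boundary of a face in the direction of its corners. Suppose that we arrive at the vertex $y$, follow an edge, and leave from the vertex $z$. Assign to this side of the edge the residue
$$d(y,z)\equiv y-1-z \pmod t,\qquad 0\le d(y,z)\le t-2.$$
The value $t-1$ does not occur, because $y\ne z$. The other side of the same edge is traversed from $z$ to $y$, and
$$d(y,z)+d(z,y)=t-2.$$

Each corner raises the label by one. So the sum of the residues around a boundary component of a face is divisible by $t$. Let $t\,w(f)$ be the sum over the whole boundary of the face $f$. Then $w(f)$ is a non-negative integer, and
$$\sum_f w(f)=\frac{n(t-2)}2,\qquad \sum_f\chi(f)=\chi(F)+\frac{nt}2 .$$
Therefore
$$\sum_f\bigl(\chi(f)-w(f)\bigr)=n+\chi(F).$$

A term on the left is positive only if $f$ is a disk and $w(f)=0$, and then it equals $1$. The condition $w(f)=0$ says that $z=y-1$ at every edge of $f$. This means that all corners of $f$ lie along the same arc. $\square$

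**Lemma 3.3.** *The graph $G_T$ contains at least $n/4$ consecutive parallel edges.*

*Proof.* Replace each class of parallel edges by a single edge. The resulting graph has $t$ vertices and, say, $E$ edges. It is bipartite and has no parallel edges, so each complementary disk has at least four sides. Hence there are at most $E/2$ such disks.

The other complementary regions have non-positive Euler characteristic. Thus
$$0=\chi(T)\le t-E+E/2,$$
that is, $E\le 2t$. So some vertex meets at most four classes. These classes contain $n$ edges in total. $\square$

## 4. Construction of the core

Let $f$ be a Scharlemann face with $r\ge2$ corners, all along the arc $a$. Take the meridian $m$ around the middle of $a$. Then $\partial f$ crosses $m$ exactly $r$ times, always in the same direction.

**Definition 4.1.** A *diagonal* of $f$ is a properly embedded arc $\beta\subset f$ joining two distinct points of $\partial f\cap m$. Its *closure* $\hat\beta$ is the union of $\beta$ with a chord of the meridian disk bounded by $m$.

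Replacing the chord by either arc of $m$ between the endpoints of $\beta$ does not change the isotopy class of $\hat\beta$ in $L$. We will show that some closure is a core, using the following observation twice.

> $(\dagger)$ Let $f$ be a properly embedded disk in a solid torus $U$. Let $\sigma\subset\partial U$ be an arc that meets $f$ only in its endpoints, and that lies on opposite sides of $f$ at its two ends. If $\beta\subset f$ joins the endpoints of $\sigma$, then $\sigma\cup\beta$ is isotopic to the core of $U$.

Indeed, push $\beta$ into $\partial f$ and perturb. We obtain a simple closed curve on $\partial U$ that crosses $\partial f$ once. So $f$ is a meridian disk, and this curve is a longitude.

### 4.1. Arcs in a solid torus

In this subsection $a$ is a properly embedded arc in a solid torus $V$, and $H=V-N(a)$. We suppose that $f$ is a properly embedded disk in $H$ whose boundary runs along $a$ exactly $r\ge2$ times, always in the same direction. Diagonals and their closures are defined as above.

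**Lemma 4.2.** *There is a properly embedded disk $\Delta\subset H$ whose boundary runs along $a$ exactly once.*

*Proof.* The manifold $H$ is irreducible. The curve $\partial f$ is non-separating, because its algebraic intersection number with $m$ is $\pm r\neq0$. So cutting $H$ along $f$ gives an irreducible manifold $U$ with torus boundary.

Suppose that $U$ is not a solid torus. Then $\partial U$ is incompressible. Hence every compressing disk of $H$ is either isotopic to $f$, or separates $H$ into a copy of $U$ and a solid torus with meridian disk $f$.

Attaching a 2-handle to $H$ along $m$ gives $V$, whose boundary is compressible. By Jaco's handle addition theorem [J], some compressing disk of $H$ is disjoint from $m$. This disk is not isotopic to $f$. So $m$ lies on the boundary of the solid torus that it cuts off, and winds $r$ times around it. Then $V$ has a lens space summand of order $r$, which is absurd.

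Thus $U$ is a solid torus, and $H$ is a handlebody of genus two. Since attaching a 2-handle along $m$ gives a solid torus, $m$ is primitive [Go]. A disk meeting $m$ once is the required $\Delta$. $\square$

**Lemma 4.3.** *The closure of some diagonal of $f$ is isotopic in $V$ to the core of $V$.*

*Proof.* Take $\Delta$ from Lemma 4.2. We may assume that its corner along $a$ is disjoint from the corners of $f$, and that $f\cap\Delta$ consists of arcs. We argue by induction on $|f\cap\Delta|$.

**Case 1:** $r=2$. Join the two corners of $f$ by a rectangle in $N(a)$. Since the corners have the same direction, the result is a Möbius band $B$ properly embedded in $V$. Its central curve is the closure of the diagonal.

The frontier of $N(B)$ is an incompressible annulus, since otherwise a projective plane would embed in $S^3$. So this annulus is boundary parallel. It winds twice around $N(B)$, so the parallelism lies outside $N(B)$. Hence the central curve of $B$ is a core of $V$.

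**Case 2:** $r\ge3$ and $f\cap\Delta=\emptyset$. Cutting $H$ along $\Delta$ gives a solid torus $U$ which is isotopic to $V$ and contains $f$.

The points of $\partial f\cap m$ divide $m$ into $r$ arcs, and only one of these meets $\Delta$. Let $\sigma$ be another of them. Since $\partial f$ always crosses $m$ in the same direction, $\sigma$ lies on opposite sides of $f$ at its two ends. Now apply $(\dagger)$.

**Case 3:** $r\ge3$ and $f\cap\Delta\ne\emptyset$. Choose an outermost subdisk $\Delta'\subset\Delta$ that does not contain the corner of $\Delta$. Boundary compression of $f$ along $\Delta'$ gives two disks $f_1$ and $f_2$. Each meets $\Delta$ in fewer arcs than $f$ does, and the corners of $f$ are divided between them.

One of the two, say $f_1$, has at least two corners. By induction it has a diagonal whose closure is a core. The disk $f_1$ consists of a subdisk of $f$ and a copy of $\Delta'$, glued along an arc. So this diagonal can be isotoped in $f_1$, fixing its endpoints, into the subdisk of $f$. It then becomes a diagonal of $f$. $\square$

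### 4.2. The core in the lens space

We return to the Scharlemann face $f\subset F$. Its interior may still meet $T$ in circles.

**Lemma 4.4.** *The closure of some diagonal of $f$ is a core of $L$.*

*Proof.* Surger $T$ repeatedly along innermost subdisks of $f$, until the surface misses the interior of $f$. These surgeries take place away from $K$ and from $\partial f$. Let $T'$ be the component of the result that contains the edges of $f$ and the endpoints of $a$. It is a torus or a sphere.

Suppose that $T'$ is a torus. Then every surgery on the torus component replaced one disk by another. Since $L$ is irreducible and a Heegaard torus does not lie in a ball, each such surgery is an isotopy in $L$. So $T'$ is a Heegaard torus, and $a\cup f$ lies in one of its solid tori. Lemma 4.3 applies.

Suppose that $T'$ is a sphere. Then the edges of $f$ and the endpoints of $a$ lie in a disk $D\subset T'$. Let $N_0$ be the union of $N(a)$ and a collar of $D$ on the side away from $a$. This is a solid torus, and $\partial f$ winds $r$ times around it. So $N_0\cup N(f)$ is a punctured lens space of order $r\ge2$.

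Since $L$ is irreducible, the complement of $N_0\cup N(f)$ is a ball. Thus the exterior of $N_0$ is a Heegaard solid torus with meridian disk $f$. Apply $(\dagger)$ to an arc of $m$ between two consecutive corners. $\square$

**Proposition 4.5.** *Assume $(\ast)$. Then $M$ contains a core $c$ of $L$ that meets $F$ in at most $n/2$ points, all of the same sign.*

*Proof.* By Lemmas 3.2 and 4.4, there is an arc $\beta\subset F$ with endpoints on $m$ whose closure is a core. The $n$ points of $\partial F\cap m$ cut $m$ into $n$ intervals. The endpoints of $\beta$ divide $m$ into two arcs. One of them, $\sigma$, consists of $j\le n/2$ of these intervals.

Push $\sigma$ slightly into the interior of $M$, and shorten $\beta$ accordingly. The interior of $\sigma$ now crosses $F$ in $j-1$ points, all of the same sign. At its two ends, $\sigma$ lies on opposite sides of $F$. So $\beta$ can be tilted to cross $F$ exactly once, with that same sign.

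The resulting curve $c$ is isotopic to $\hat\beta$ in $L$, and it meets $F$ coherently in $j$ points. $\square$

## 5. Proof of Theorems 1.1, 1.2 and 1.3

*Proof of Theorem 1.1.* Condition $(\ast)$ holds by Section 2. Apply Proposition 4.5. $\square$

*Proof of Theorem 1.2.* Take $T$ as in Lemma 3.1. By Lemma 3.3, there are consecutive parallel edges $e_0,\dots,e_{k-1}$ with $k\ge n/4$. They are disjoint essential arcs in $F$.

Let $R_i\subset T\cap M$ be the rectangle between $e_i$ and $e_{i+1}$. Any circle of $F\cap T$ in $R_i$ bounds a disk in $F$, because $F$ is incompressible. Since $M$ is irreducible, we can remove these circles by an isotopy of $F$ that leaves the edges fixed.

Now cut $M$ along $F$ to obtain $F\times[0,1]$. Since $\partial F$ is coherently oriented, $R_i$ becomes a product disk running from one copy of $F$ to the other. After reversing the numbering if necessary, $e_{i+1}$ is isotopic to $\varphi(e_i)$ for every $i$. Take $\beta=e_0$.

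In $S^3$ we have $n=|p|\ge2g$, so $k\ge g/2$. $\square$

For Theorem 1.3, we first isolate the property of the homology class that is needed.

**Lemma 5.1.** *Suppose that $K^*\subset S^1\times S^2$ has winding number $q$ and a longitudinal lens space surgery, and that $M$ is not Seifert fibered. Suppose that both cores of $L$ have linking number $\pm1/q$ with $K$, modulo $1$. Then $K^*$ is a Berge–Gabai knot in a Heegaard solid torus of $S^1\times S^2$.*

*Proof.* Let $c$ be the core given by Proposition 4.5, and put $j=|c\cap F|\le q/2$. Since all the intersections have the same sign,
$$\mathrm{lk}(K,c)\equiv\pm j/q\pmod 1.$$
Thus $j\equiv\pm1\pmod q$, and so $j=1$.

Now regard $c$ as a knot in $S^1\times S^2$. Capping off $F$ with meridian disks of $K^*$ gives a non-separating sphere, and $c$ meets this sphere exactly once. By the light bulb trick, $c$ is isotopic to $S^1\times\{\mathrm{pt}\}$. So its exterior is a Heegaard solid torus containing $K^*$.

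The given surgery on $K^*$ turns this solid torus into $L-N(c)$. That is again a solid torus, because $c$ is a core of $L$. Hence $K^*$ is a Berge–Gabai knot. $\square$

*Proof of Theorem 1.3.* If $M$ is not Seifert fibered, Lemmas 2.2 and 5.1 show that $K^*$ is a Berge–Gabai knot. By Gabai's theorem [Ga2], it is then a $0$- or $1$-bridge braid in a Heegaard solid torus. So its tunnel number is at most one.

If $M$ is Seifert fibered, then it is the exterior of a fiber in a Seifert fibration of a lens space. Such a manifold has Heegaard genus at most two, so the tunnel number is again at most one.

In both cases $K^*$ is doubly primitive, by [LMP, Theorem 7]. $\square$

## 6. Further observation

### 6.1. Small winding numbers

The dual knot $K$ has order $q$ in $H_1(L)$, and each core generates $H_1(L)$. So $q\cdot\mathrm{lk}(K,c)$ is a unit modulo $q$. For $q=2,3,4,6$ the only units are $\pm1$, and Lemma 5.1 applies without reference to Lemma 2.1.

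**Corollary 6.1.** *A knot in $S^1\times S^2$ of winding number $2$, $3$, $4$ or $6$ with a longitudinal lens space surgery is doubly primitive.*

Lemma 5.1 also covers the class $\kappa=q$ in family (1) of Lemma 2.1.

### 6.2. What remains

Proposition 4.5 does not say which of the two cores it produces. That depends on the side of $T$ on which the Scharlemann face lies. In family (2) the choice is irrelevant. In families (3) and (4), the two cores in general have different linking numbers with $K$, and Lemma 5.1 does not apply.

**Question 6.2.** Can the core in Theorem 1.1 be prescribed in advance?

In $S^3$, Theorems 1.1 and 1.2 are necessary conditions on every hyperbolic knot with a lens space surgery, but they fall short of Berge's conjecture. The core in Theorem 1.1 meets the fiber coherently, but we have no control on how $K$ meets the meridian disk of the complementary solid torus.

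**Question 6.3.** Can the core $c$ in Theorem 1.1 be chosen so that $K$ is a closed braid in the solid torus $L-N(c)$?
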